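# Sharp Minimax Rates for Estimating Entropy and the Unseen under Central Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to universal constants, the number of samples needed to estimate the entropy, the support size and the support coverage of a discrete distribution under central $\varepsilon$-differential privacy. This closes the gaps left by Acharya, Kamath, Sun and Zhang (2018). On an alphabet of size $k$, optimal nonprivate estimators save a factor of $\log k$ in sample size over plug-in rules. We show that privacy reduces this saving to $\log(e+k\varepsilon)$. We also find the exact error exponent for predicting the number of distinct symbols in $m$ draws from $n$ private records. For fixed $m/n$, the normalized minimax error is $(n^{-1/2}+(n\varepsilon)^{-1})^{\min\{1,2n/m\}}$ up to a squared logarithm. Previously known lower bounds were polynomially smaller when $m>2n$ and $\varepsilon$ is polynomially below $n^{-1/2}$. The lower bounds carry a transport inequality for private tests over to pairs of Poisson mixtures. The upper bounds use explicit statistics of small sensitivity.

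## 1 Introduction

Many questions about a discrete population concern the part of it that has not been observed. A linguist may ask for the entropy of a vocabulary, and a geneticist for the number of variants that a larger study would discover. Such quantities can be estimated even when most symbols never appear in the sample. The estimators that achieve this give large alternating weights to the symbols seen once, twice, and so on. These rare symbols are also the ones most likely to identify a person.

We ask how much of this ability to extrapolate survives central differential privacy (DP), where a trusted curator sees the sample and releases a private estimate. Acharya, Kamath, Sun and Zhang (2018), henceforth AKSZ, introduced the question for entropy, support size and support coverage. They obtained upper and lower bounds that do not match. We give matching bounds for all three.

### 1.1 Problem Setup and Rate Preview

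We observe $n$ independent draws from an unknown distribution $p$. For $p$ on $k$ symbols, the private sample complexity of estimating the entropy within $\alpha$ turns out to be

$$
\frac{k}{\alpha\log(e+k\varepsilon)}+\frac{\log^2k}{\alpha^2}+\frac{\log(k/\alpha)}{\alpha\varepsilon}.
$$

Privacy contributes the last term, and it also changes the denominator of the first. The same change of denominator occurs for support size and coverage. For coverage, it means that $n$ private records support predictions up to a horizon of order $n\log(n\varepsilon)$, and no further.

### 1.2 Contributions

- We prove lower bounds in which privacy limits the number of moments that an estimator can exploit. They settle the sample complexity of all three problems (Theorem 1).
- We construct a private entropy estimator that attains the lower bound. It improves on both estimators of AKSZ.
- We determine the polynomial rate of private prediction (Theorem 2). The lower bound is polynomially stronger than what was known, and the upper bound is attained by an explicit linear estimator.

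### 1.3 Related Work

**Nonprivate estimation.** Valiant and Valiant (2011) discovered the $k/\log k$ phenomenon. Sharp rates were found for entropy by Wu and Yang (2016) and Jiao et al. (2015), and for support size by Wu and Yang (2019). Orlitsky, Suresh and Wu (2016) extended the estimator of Good and Toulmin (1956) to the horizon $n\log n$. Polyanskiy and Wu (2019) found the exponent $n^{-n/m}$, up to logarithms, in the closely related unseen-species problem. Our moment-matching priors follow the scheme of Wu and Yang. Our use of the three-lines principle and of Laguerre polynomials follows Polyanskiy and Wu.

**Private estimation.** For entropy, AKSZ proved the lower bound

$$
\frac{k}{\alpha\log k}+\frac{\log^2k}{\alpha^2}+\frac{\log k}{\alpha\varepsilon}.
$$

One of their upper bounds has first term $k/\alpha$. The other has first term $k/(\lambda^2\alpha\log k)$ and privacy term $(\alpha\varepsilon)^{-1-\lambda}$, for fixed $\lambda>0$.

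For support size and coverage, their upper bounds already contain the denominators $\log(2+k\varepsilon)$ and $\log(2+m\varepsilon)$. Their lower bounds add only $1/(\alpha\varepsilon)$ to the nonprivate ones. Thus the upper halves of (2) and (3) below are essentially theirs, and the lower halves are new.

Suresh (2019) and Hao and Orlitsky (2019) give further private estimators. Issartel (2026) studies entropy in the local model, where the rates are different.

**Transport methods.** Our starting point is Kim (2026), who studies private two-sample testing. He uses the Lipschitz continuity of a private rejection probability to bound the advantage of a test by $\varepsilon\sqrt{(n/2)\,\mathrm{KL}}$. A classical mixture prior can then be reused with a much larger divergence budget. The inequality is related to that of Marton (1986) and to the coupling method of Acharya, Sun and Zhang (2018). It requires a null under which the records are independent. In functional estimation both hypotheses are mixtures, so we apply the idea across symbols. We also use Kim's observation that Rao–Blackwellization lowers variance without raising sensitivity.

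### 1.4 Organization of the Paper

Section 2 defines the problems and Section 3 states the results. Sections 4 and 5 present the estimators and the lower-bound method. Section 6 lists open questions. All proofs are in the appendices.

**Notation.** The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants unless we say otherwise. Logarithms are natural. We write $\nu(f)=\int f\,d\nu$. The Chebyshev polynomial of degree $L$ is $T_L$, and $\mathrm{Lap}(s)$ is a Laplace variable of scale $s$.

## 2 Model and Minimax Formulation

### 2.1 Symmetric Functionals

For a finitely supported distribution $p$ on the nonnegative integers, define

$$
H(p)=\sum_i p_i\log\frac1{p_i},\qquad S(p)=\sum_i\mathbf 1\{p_i>0\},\qquad S_m(p)=\sum_i\bigl(1-(1-p_i)^m\bigr).
$$

The coverage $S_m$ is the expected number of distinct symbols in $m$ draws. Let $\Delta_k$ be the set of distributions on a fixed alphabet of size $k$. Let $\mathcal D_k$ be the set of distributions whose nonzero masses are all at least $1/k$.

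### 2.2 Differential Privacy

Two samples are neighbors if they differ in one record. An estimator is $\varepsilon$-DP if the probability of every output event changes by a factor of at most $e^\varepsilon$ between neighbors. Throughout, $0<\varepsilon\le1$.

The sensitivity of a statistic is its largest change between neighbors. Adding $\mathrm{Lap}(s/\varepsilon)$ to a statistic of sensitivity at most $s$ makes it $\varepsilon$-DP (Dwork et al., 2006). Conversely, if $\phi(D)$ is the probability of an output event of an $\varepsilon$-DP estimator on sample $D$, then for neighbors $D,D'$,

$$
|\phi(D)-\phi(D')|\le 1-e^{-\varepsilon}\le\varepsilon. \tag{Lip}
$$

### 2.3 Sample Complexity and Minimax Error

An estimator *has error $h$* on a class if, for every $p$ in the class, it is within $h$ of its target with probability at least $2/3$. We consider the least $n$ for which some $\varepsilon$-DP estimator has:

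- error $\alpha$ for $H$ on $\Delta_k$, denoted $n_H^*$;
- error $\alpha k$ for $S$ on $\mathcal D_k$, denoted $n_S^*$;
- error $\alpha m$ for $S_m$ on all distributions, denoted $n_C^*$.

Let $R^*(n,m,\varepsilon)$ be the infimum of those $\alpha$ for which $n_C^*\le n$.

## 3 Main Results

### 3.1 Sample Complexity under Central Differential Privacy

**Theorem 1 (Sample complexity).** *There is a universal $\alpha_0>0$ such that, for all $\alpha\in(0,\alpha_0]$, $\varepsilon\in(0,1]$ and integers $k,m\ge2$,*

$$
n_H^*\asymp\frac{k}{\alpha\log(e+k\varepsilon)}+\frac{\log^2k}{\alpha^2}+\frac{\log(k/\alpha)}{\alpha\varepsilon}, \tag{1}
$$

$$
n_S^*\asymp\frac{k\log^2(1/\alpha)}{\log(k\varepsilon+1/\alpha)}+\frac1{\alpha\varepsilon}\qquad\text{if }\alpha\ge1/k, \tag{2}
$$

$$
n_C^*\asymp\frac{m\log(1/\alpha)}{\log(m\varepsilon+1/\alpha)}+\frac1{\alpha^2}+\frac1{\alpha\varepsilon}. \tag{3}
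$$

*Proof.* See Appendices B.5 and B.6. ∎

The new denominator changes the order when $k\varepsilon=k^{o(1)}$. For example, fix $\alpha$ and let $\varepsilon=(\log k)^2/k$. The bounds of AKSZ place $n_H^*$ between $k/\log k$ and $k$, and (1) gives $k/\log\log k$. For fixed $\alpha$, entropy can be estimated from $o(k)$ private records exactly when $k\varepsilon/\log k\to\infty$.

The lower bounds use privacy only through (Lip). They therefore also hold for approximate DP with an additive parameter of at most $\varepsilon$.

### 3.2 Prediction Error and Privacy Phase Transition

A constant factor in (3) corresponds to a power of the error. The next result identifies that power. Put

$$
\delta:=\frac1{\sqrt n}+\frac1{n\varepsilon}.
$$

**Theorem 2 (Prediction error).**

*(i) For all $n\ge1$ and $m\ge2$,*

$$
\min\{1,\delta\}\lesssim R^*(n,m,\varepsilon)\lesssim\delta^{\min\{1,2n/m\}}.
$$

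*(ii) Let $t=m/n$ lie in a fixed compact subset of $(2,\infty)$. There are $c,\delta_0>0$, depending only on that subset, such that for $\delta\le\delta_0$,*

$$
R^*(n,m,\varepsilon)\ge c\,\frac{\delta^{2/t}}{\log^2(1/\delta)}.
$$

*Proof.* See Appendix B.7. ∎

Substituting a power of $n$ for $\varepsilon$ gives the phase diagram.

**Corollary 3 (Privacy phase transition).** *Fix $t>0$ and $\gamma\in[0,1)$. Then $R^*(n,\lceil tn\rceil,n^{-\gamma})=n^{-\varrho+o(1)}$, where $\varrho$ is as follows.*

| | $t\le2$ | $t>2$ |
|---|---|---|
| $\gamma\le1/2$ | $1/2$ | $1/t$ |
| $\gamma>1/2$ | $1-\gamma$ | $2(1-\gamma)/t$ |

In the lower right cell, the nonprivate rate and the bound of AKSZ together give only the lower bound $\max\{n^{-1/t},n^{-(1-\gamma)}\}$, up to logarithms. The true error is polynomially larger throughout that cell.

## 4 Upper Bounds

### 4.1 Rao–Blackwellized Missing-Mass Statistics

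Let $M_j(p)=\sum_ip_i(1-p_i)^j$ be the expected missing mass after $j$ draws. For $0\le j<n$, take a subset of $j+1$ records, count the symbols that occur in it exactly once, and divide by $j+1$. Let $\widehat M_j$ be the average of this quantity over all such subsets. These statistics underlie the nonprivate entropy estimator of Zhang (2012).

**Lemma 4.** *The statistic $\widehat M_j$ is unbiased for $M_j$, has sensitivity at most $2/n$, and has variance at most $4/n$. If $p\in\Delta_k$, its variance is also at most $4k/(n(j+1))$.*

*Proof.* See Appendix B.1. ∎

### 4.2 Private Entropy Estimation

We have $H=\sum_{j\ge1}M_j/j$, but only the terms with $j<n$ have unbiased estimators. We reweight these terms to imitate the tail. For integers $b,L\ge1$, define polynomials $\rho$ and $r$ by

$$
\rho(x)=\frac{x\,\bigl(1-T_L(2x-1)\bigr)}{2L^2(1-x)},\qquad r(u)=\frac{1-\rho(u^b)}{1-u}=\sum_{j=1}^{bL}r_ju^{j-1}.
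$$

For $bL<n$, the estimator is

$$
\widehat H=\sum_{j=1}^{bL}\frac{r_j}{j}\widehat M_j+\mathrm{Lap}\Bigl(\frac{2(1+\log b+7^L)}{n\varepsilon}\Bigr).
$$

**Proposition 5.** *The estimator $\widehat H$ is $\varepsilon$-DP. For $p\in\Delta_k$,*

$$
\mathbb E|\widehat H-H|\le\frac{k}{bL^2}+\frac2{\sqrt n}\Bigl(3+\log k+7^L\sqrt{k/b}\Bigr)+\frac{2(1+\log b+7^L)}{n\varepsilon}.
$$

*Proof.* See Appendix B.2. ∎

The noise $7^L/(n\varepsilon)$ stays below the bias $k/(nL)$ as long as $L$ is a small multiple of $\log(k\varepsilon)$. This balance produces the first term of (1).

### 4.3 Private Coverage Estimation

The Good–Toulmin estimator has bounded coefficients when $m\le2n$. It keeps this property for complex values of $s=n/m$ with $\operatorname{Re}s\ge1/2$. To reach a real $s<1/2$, we average these complex estimators against harmonic measure.

**Proposition 6.** *For all $n\ge1$ and $m\ge2$, there is an $\varepsilon$-DP estimator of $S_m$ with error $C_0\,m\,\delta^{\min\{1,2n/m\}}$, where $C_0$ is universal.*

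*Proof.* See Appendix B.3. ∎

## 5 Lower Bounds

### 5.1 Reduction to Transport across Symbols

The following is the counterpart of Kim's transport inequality for count vectors.

**Lemma 7 (Transport across symbols).** *Let $\phi:\mathbb Z_{\ge0}^K\to[0,1]$ change by at most $\varepsilon$ when one coordinate changes by one. Let $P,Q$ be laws on $\mathbb Z_{\ge0}$, and let $\sigma_P$ be the standard deviation of $P$. Then $|Q^{\otimes K}(\phi)-P^{\otimes K}(\phi)|$ is at most each of*

$$
\varepsilon K\sum_j j\,|Q_j-P_j|\qquad\text{and}\qquad\min\{\sqrt K,\ \varepsilon K\sigma_P\}\sqrt{\chi^2(Q\|P)}. \tag{4}
$$

*Proof.* See Appendix B.4. ∎

To apply it, fix $\lambda_0\ge0$ and two priors $\pi_0,\pi_1$ on $[0,\infty)$. Under hypothesis $\iota\in\{0,1\}$, draw $U_1,\dots,U_K$ independently from $\pi_\iota$ and set

$$
Z=\lambda_0+\sum_iU_i,\qquad p^U=(\lambda_0,U_1,\dots,U_K)/Z.
$$

Given $U$, draw independent counts $N_0\sim\mathrm{Poi}(\lambda_0)$ and $N_i\sim\mathrm{Poi}(U_i)$. Let $P$ and $Q$ be the laws of $N_1$ under $\pi_0$ and $\pi_1$.

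**Proposition 8.** *Let $F$ be a functional on a class $\mathcal P$, and let $\tau_0,\tau_1$ be numbers with $G=|\tau_1-\tau_0|>0$. Suppose that under each hypothesis $\iota$, with probability at least $0.95$,*

$$
p^U\in\mathcal P,\qquad |F(p^U)-\tau_\iota|\le G/4,\qquad \sum_{i=0}^KN_i\ge n.
$$

*Suppose also that one of the quantities in (4) is at most $0.1$. Then no $\varepsilon$-DP estimator based on $n$ records has error smaller than $G/4$.*

*Proof.* See Appendix B.4. ∎

### 5.2 Three Lower-Bound Mechanisms

**Two points.** Moving a small mass between one common symbol and many rare ones gives all terms of Theorem 1 except the first in each line.

**Private moment matching.** If the priors share $L$ moments, the two samples can be coupled to differ in about $ke^{-L}$ records. A private estimator cannot detect fewer than about $1/\varepsilon$ changes. So $L\asymp\log(e+k\varepsilon)$ moments already suffice to fool it, and matching fewer moments permits a larger gap in the functional.

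**Oscillating priors.** Perturbing an exponential prior by a Bessel function changes each count probability by a relative amount of at most about $e^{-\beta/2}$. It changes the normalized coverage by about $e^{-\beta/t}$. The second bound in (4) allows $e^{-\beta/2}\asymp\delta$, which gives the exponent $2/t$.

## 6 Discussion

In all three problems, privacy shortens the range over which rare counts can be extrapolated. This cost is separate from the additive term of order $1/(\alpha\varepsilon)$.

Theorem 1 is sharp up to constants, which we have not optimized. Theorem 2 determines the exponent but leaves a factor $\log^2(1/\delta)$ when $m>2n$. Removing that factor is open. It would also be of interest to treat distance to uniformity and Rényi entropy, and to find the corresponding rates in the shuffle model.

## Appendix Roadmap

Appendix A contains three auxiliary lemmas. Appendix B proves the statements of Sections 4 and 5 and then the two theorems.

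## A Auxiliary Lemmas

**Lemma S.1 (Two points).** *Suppose $\mathrm{TV}(p,q)\le1/(10n\varepsilon)$ or $\chi^2(q\|p)\le1/(50n)$. Then no $\varepsilon$-DP estimator based on $n$ records has error smaller than $|F(p)-F(q)|/2$ on $\{p,q\}$.*

*Proof.* Such an estimator would give an event whose probabilities under $p$ and $q$ differ by at least $1/3$. A maximal coupling of each record, together with (Lip), bounds the difference by $n\varepsilon\,\mathrm{TV}(p,q)$. Pinsker's inequality bounds it by $\sqrt{n\chi^2(q\|p)/2}$. One of these bounds is at most $0.1$. ∎

**Lemma S.2 (Coverage comparisons).** *For $m\ge2$,*

$$
0\le S_m(p)-\sum_i(1-e^{-mp_i})\le1.
$$

*For $p\in\mathcal D_k$, we have $0\le S(p)-S_m(p)\le ke^{-m/k}$.*

*Proof.* For $x\in[0,1]$,

$$
0\le e^{-mx}-(1-x)^m\le m(e^{-x}-1+x)e^{-(m-1)x}\le\tfrac m2x^2e^{-(m-1)x}\le x.
$$

Summing over $x=p_i$ gives the first claim. For the second, each of the at most $k$ symbols contributes $(1-p_i)^m\le e^{-m/k}$. ∎

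**Lemma S.3 (Matching moments).** *Let $L\ge1$ be an integer, $\Lambda=L/20$, $0<\theta\le\Lambda/4$, and $\kappa=1+\sqrt{20L\theta}$. There are probability measures $\nu_0,\nu_1$ on $[\theta,\Lambda]$ such that $\nu=\nu_1-\nu_0$ satisfies*

$$
\nu(1/\lambda)\ge\frac{e^{-8\kappa}}{2\theta},\qquad \nu\bigl(\log(1/\lambda)\bigr)\ge\frac{e^{-8\kappa}}2,\qquad \sum_{j\ge0}\Bigl|\nu\Bigl(\frac{e^{-\lambda}\lambda^j}{j!}\Bigr)\Bigr|\le e^{-L}.
$$

*Proof.* Note that $\kappa=1+L\sqrt{\theta/\Lambda}$. Take the nodes

$$
x_j=2\theta+(\Lambda-2\theta)\sin^2\frac{j\pi}{2L},\qquad 0\le j\le L,
$$

and let $\ell_j$ be their Lagrange basis. Define the signed measure $\sigma$ by

$$
\sigma(f)=f(\theta)-\sum_j\ell_j(\theta)f(x_j).
$$

It annihilates polynomials of degree at most $L$.

The sign of $\ell_j(\theta)$ is $(-1)^j$. The polynomial $T_L\bigl(1-2\frac{\lambda-2\theta}{\Lambda-2\theta}\bigr)$ equals $(-1)^j$ at $x_j$. Using $T_L(1+y)\le e^{L\sqrt{2y}}$, we get

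$$
\sum_j|\ell_j(\theta)|=T_L\Bigl(1+\frac{2\theta}{\Lambda-2\theta}\Bigr)\le e^{L\sqrt{8\theta/\Lambda}}\le e^{3\kappa}.
$$

So the positive and negative parts of $\sigma$ have a common mass of at most $e^{3\kappa}$. Let $\nu_1$ and $\nu_0$ be their normalizations.

For $v\ge0$, the interpolation error formula gives

$$
\sigma\Bigl(\frac1{\lambda+v}\Bigr)=\frac1{\theta+v}\prod_j\frac{x_j-\theta}{x_j+v}>0.
$$

If $v\le\theta$, the $j$th factor is at least $\exp(-2\theta/(x_j-\theta))$. Since $x_j-\theta\ge\theta+\Lambda j^2/(2L^2)$, comparison with an integral gives

$$
\sum_j\frac{2\theta}{x_j-\theta}\le2+\pi L\sqrt{2\theta/\Lambda}\le5\kappa.
$$

Hence $\nu(1/(\lambda+v))\ge e^{-8\kappa}/(2\theta)$ for $0\le v\le\theta$. The case $v=0$ is the first claim. The second follows from

$$
\log\frac1\lambda=\int_0^\infty\Bigl(\frac1{\lambda+v}-\frac1{1+v}\Bigr)dv.
$$

For the third, expand $e^{-\lambda}$ in its power series. We have $\nu(\lambda^l)=0$ for $l\le L$, and $|\nu(\lambda^l)|\le\Lambda^l$ always. The sum is therefore at most

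$$
\sum_{l>L}\frac{(2\Lambda)^l}{l!}\le\sum_{l>L}(e/10)^l\le e^{-L}. \qquad∎
$$

## B Proofs of Main Results

### B.1 Proof of Lemma 4

Let $\Phi$ be the number of symbols that occur exactly once among $j+1$ records. Then $\mathbb E\Phi=(j+1)M_j$, which gives unbiasedness.

Replacing one record changes $\Phi$ by at most 2. It affects a fraction $(j+1)/n$ of the subsets. Thus the sensitivity of $\widehat M_j$ is at most $2/n$.

A U-statistic of order $j+1$ has variance at most $(j+1)/n$ times that of its symmetric kernel (Hoeffding, 1948). So

$$
\operatorname{Var}\widehat M_j\le\frac{\operatorname{Var}\Phi}{n(j+1)}.
$$

Write $\Phi=D_1-D_2$, where $D_l$ counts the symbols that occur at least $l$ times. Multinomial counts are negatively associated (Joag-Dev and Proschan, 1983). The indicators making up $D_l$ therefore have nonpositive covariances, and $\operatorname{Var}D_l\le\mathbb ED_l$. Since $D_l\le j+1$, and $D_l\le k$ on $\Delta_k$, both variance bounds follow. ∎

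### B.2 Proof of Proposition 5

**Coefficients.** Since $T_L(1)=1$ and $T_L'(1)=L^2$, the function $\rho$ is a polynomial of degree $L$ with $\rho(0)=0$ and $\rho(1)=1$. Hence $r$ is a polynomial as well.

The coefficients of $T_L(2x-1)$ alternate in sign, so their absolute values sum to $|T_L(-3)|\le6^L$. Dividing $1-T_L(2x-1)$ by $1-x$ gives $L$ coefficients, each of size at most $1+6^L$. So the absolute coefficients of $\rho$ sum to at most $6^L$.

We have $r_j=1$ for $j\le b$, and every other $r_j$ is a tail sum of the coefficients of $\rho$. Therefore

$$
\sum_{j\le b}\frac{|r_j|}j\le1+\log b,\qquad\sum_{j>b}\frac{|r_j|}j\le6^L\log L\le7^L.
$$

Privacy now follows from Lemma 4. The last term of the risk bound is the mean absolute value of the noise.

**Bias.** For $0<u<1$ we have $u^{-b}-1\ge b(1-u)$, and thus

$$
0\le\rho(u^b)\le\frac{u^b}{L^2(1-u^b)}\le\frac1{bL^2(1-u)}.
$$

The mean of $\widehat H$ is $\sum_ip_i\int_0^{1-p_i}r(u)\,du$, while $\log(1/p_i)=\int_0^{1-p_i}du/(1-u)$. It follows that

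$$
0\le H-\mathbb E\widehat H=\sum_ip_i\int_0^{1-p_i}\frac{\rho(u^b)}{1-u}\,du\le\frac k{bL^2}.
$$

**Fluctuation.** By Lemma 4 and Minkowski's inequality, the statistic before noise has standard deviation at most

$$
\frac2{\sqrt n}\Bigl(\sum_{j\ge1}\frac{\min\{1,\sqrt{k/j}\}}j+7^L\sqrt{k/b}\Bigr).
$$

The series is at most $3+\log k$. ∎

### B.3 Proof of Proposition 6

If $\delta\ge1/8$, output zero. Otherwise $n>64$.

If $m\le n$, use $\sum_{j<m}\widehat M_j+\mathrm{Lap}(2m/(n\varepsilon))$. It is private and unbiased, and its mean absolute error is at most $2m\delta$ by Lemma 4. Markov's inequality finishes this case. From now on, $m>n$.

**Poissonization.** Put $n'=n-4\sqrt n\ge n/2$ and $s_0=n'/m$. Draw $N'\sim\mathrm{Poi}(n')$ independently of the data. Output zero if $N'>n$, which has probability at most $1/16$. Otherwise let $N_i$ be the counts in the first $N'$ records.

For the analysis, extend the sample to an infinite sequence. The $N_i$ are then independent $\mathrm{Poi}(\lambda_i)$ variables with $\lambda_i=n'p_i$.

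**Complex Good–Toulmin estimators.** Define

$$
\psi_\lambda(s)=s(1-e^{-\lambda/s}),\qquad g_s(N)=s\bigl(1-(1-1/s)^N\bigr).
$$

The function $\psi_\lambda$ is analytic on $\operatorname{Re}s>0$ and extends continuously to $\operatorname{Re}s\ge0$, where $|\psi_\lambda|\le\lambda$. For $N\sim\mathrm{Poi}(\lambda)$ we have $\mathbb Eg_s(N)=\psi_\lambda(s)$. If $\operatorname{Re}s\ge1/2$, then $|1-1/s|\le1$, and so

$$
g_s(0)=0,\qquad|g_s(N)|\le2|s|,\qquad|g_s(N+1)-g_s(N)|\le1.
$$

**Averaging.** Put $\Gamma=\delta^{\min\{1,2s_0\}-1}$. If $s_0\ge1/2$, take $g=g_{s_0}$.

Otherwise let $\beta=2\log(1/\delta)$. Let $\zeta$ be the point where planar Brownian motion started at $s_0$ leaves the strip $0<\operatorname{Re}s<1/2$. Take

$$
g(N)=\operatorname{Re}\,\mathbb E_\zeta\bigl[g_\zeta(N)\,e^{\beta(\zeta-s_0)}\,\mathbf 1\{\operatorname{Re}\zeta=1/2\}\bigr].
$$

The function $\psi_\lambda(s)e^{\beta(s-s_0)}$ is analytic in the strip, and bounded and continuous on its closure. Hence

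$$
\psi_\lambda(s_0)=\mathbb E\bigl[\psi_\lambda(\zeta)e^{\beta(\zeta-s_0)}\bigr].
$$

The factor $e^{\beta(\zeta-s_0)}$ has modulus $\Gamma\delta$ on the left boundary and $\Gamma$ on the right. The mean exit time is at most $1/16$, so $\mathbb E|\zeta|^2\le1/4+1/16<1$. In both cases, we obtain $g(0)=0$ and

$$
|\mathbb Eg(N)-\psi_\lambda(s_0)|\le\lambda\Gamma\delta,\qquad|g|\le2\Gamma,\qquad|g(N+1)-g(N)|\le\Gamma.
$$

**Privacy and error.** Release

$$
s_0^{-1}\Bigl(\sum_ig(N_i)+\mathrm{Lap}(2\Gamma/\varepsilon)\Bigr).
$$

This is $\varepsilon$-DP for each value of $N'$. Its target is $s_0^{-1}\sum_i\psi_{\lambda_i}(s_0)=\sum_i(1-e^{-mp_i})$, which is within 1 of $S_m$ by Lemma S.2.

The sum $\sum_ig(N_i)$ has bias at most $n'\Gamma\delta$. Its variance is at most $4\Gamma^2\sum_i\mathbb P(N_i>0)\le4\Gamma^2n'$. As $ms_0=n'$, the mean absolute error divided by $m$ is at most

$$
\Gamma\Bigl(\delta+\frac2{\sqrt{n'}}+\frac2{n'\varepsilon}\Bigr)+\frac1m\lesssim\Gamma\delta.
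$$

Finally,

$$
\Gamma\delta\le\delta^{\min\{1,2n/m\}}\,\delta^{-4/\sqrt n},\qquad\delta^{-4/\sqrt n}\le n^{2/\sqrt n}\le5.
$$

Markov's inequality at level $1/4$, together with the event $N'>n$, gives a failure probability below $1/3$. ∎

### B.4 Proofs of Lemma 7 and Proposition 8

**Lemma 7.** Change the coordinates from $P$ to $Q$ one at a time. Each step changes the mean by $\sum_j(Q_j-P_j)g(j)$, for some $\varepsilon$-Lipschitz function $g$.

Subtracting $g(0)$ from $g$ bounds this by $\varepsilon\sum_jj|Q_j-P_j|$. Subtracting $P(g)$ and applying Cauchy–Schwarz bounds it by $\sqrt{\operatorname{Var}_P(g)\,\chi^2(Q\|P)}$. For independent $N,N'\sim P$,

$$
\operatorname{Var}_P(g)=\tfrac12\mathbb E\bigl(g(N)-g(N')\bigr)^2\le\varepsilon^2\sigma_P^2.
$$

Summing over the $K$ steps gives the two bounds that involve $\varepsilon$. The bound $\sqrt{K\chi^2(Q\|P)}$ follows from Pinsker's inequality. ∎

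**Proposition 8.** Suppose such an estimator exists. Given the counts, form the corresponding multiset of records, and pad it with symbol 0 if it has fewer than $n$. Order it uniformly at random and pass the first $n$ records to the estimator. Decide for the hypothesis whose $\tau_\iota$ is closer to the estimate. Let $\phi$ be the probability of deciding 1, as a function of the counts.

We claim that adding one record changes $\phi$ by at most $\varepsilon$. If there were fewer than $n$ records, the new record replaces one padding record. Otherwise, append the new record to a uniform ordering and swap it with a uniformly chosen position. This gives a uniform ordering of the larger multiset, and its first $n$ entries differ from the old ones in at most one place. In both cases (Lip) proves the claim.

The count $N_0$ is independent of the others and has the same law under both hypotheses. Averaging over it and applying Lemma 7, the means of $\phi$ under the two hypotheses differ by at most $0.1$.

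On the other hand, condition on $U$ and on a total count of at least $n$. The input is then an i.i.d. sample from $p^U$. So the decision is correct with probability at least $0.95\cdot2/3>0.63$ under each hypothesis. The two means differ by more than $0.26$, a contradiction. ∎

### B.5 Proof of Theorem 1: Upper Bounds

Put $a=\log(1/\alpha)$. In each case, let $n$ be at least $C$ times the claimed rate, for a large universal $C$.

**Entropy.** Choose

$$
L=\lceil\tfrac18\log(e+k\varepsilon)\rceil,\qquad b=\lceil10k/(\alpha L^2)\rceil.
$$

Then $bL\lesssim k/(\alpha L)$, so $bL<n$. The bias in Proposition 5 is at most $\alpha/10$. Since $7^L\le7(e+k\varepsilon)^{1/4}$, we have

$$
7^L\sqrt{\frac k{bn}}\lesssim\frac{\alpha\,7^LL^{3/2}}{\sqrt{Ck}}\lesssim\frac\alpha{\sqrt C},\qquad\frac{7^L}{n\varepsilon}\lesssim\frac{\alpha\,7^L}{C(1+k\varepsilon/L)}\lesssim\frac\alpha C.
$$

The remaining terms are $O(\alpha/\sqrt C)$ because $\log b\lesssim\log(k/\alpha)$. The mean absolute error is thus at most $\alpha/3$, and Markov's inequality applies.

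**Coverage.** We have $\delta\le2\alpha/\sqrt C$, so Proposition 6 suffices when $m\le2n$.

For $m>2n$, put $y=m\varepsilon+1/\alpha$. Then $n\varepsilon\ge Cy/\log y\ge4\sqrt y$, and so $\delta\le2(n\varepsilon)^{-1/2}\le y^{-1/4}$. As $n\ge Cma/\log y$, we obtain $C_0\delta^{2n/m}\le C_0\alpha^{C/2}\le\alpha$.

**Support size.** First suppose $k\varepsilon\ge\alpha^{-4}$. Take $m=\lceil k\log(2/\alpha)\rceil$ and $\alpha'=\alpha k/(2m)\asymp\alpha/a$. By Lemma S.2, it suffices to estimate $S_m$ with error $\alpha'm$. The first term of (3) is then of order at most $ka^2/\log(k\varepsilon+1/\alpha)$. So are the other two, since

$$
\frac1{\alpha'^2}+\frac1{\alpha'\varepsilon}\lesssim\frac{a^2}{\alpha^2\varepsilon}\le\frac{ka^2}{\sqrt{k\varepsilon}}.
$$

Now suppose $k\varepsilon<\alpha^{-4}$. The claimed rate is then of order $ka+1/(\alpha\varepsilon)$. Following AKSZ, clip the counts $N_i$ of the full sample and release

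$$
\sum_i\min\{1,2kN_i/n\}+\mathrm{Lap}\bigl(2k/(n\varepsilon)\bigr).
$$

The sum has sensitivity at most $2k/n$ and never exceeds $S$. By the Chernoff bound, a symbol in the support has $N_i<n/(2k)$ with probability at most $e^{-n/(8k)}$. The mean absolute error is at most $ke^{-n/(8k)}+2k/(n\varepsilon)\le\alpha k/3$. ∎

### B.6 Proof of Theorem 1: Lower Bounds

An estimator may ignore records, so ruling out one sample size rules out all smaller ones. We again put $a=\log(1/\alpha)$.

#### B.6.1 Two-point terms

Let $q_w$ put mass $1-w$ on one symbol and $w/(k-1)$ on each of $k-1$ others. We apply Lemma S.1.

For entropy, take $w=3\alpha/\log(k/\alpha)$. For small $\alpha_0$,

$$
H(q_w)-H(q_0)\ge w\log\frac{k-1}w\ge3\alpha.
$$

Since $\mathrm{TV}(q_0,q_w)=w$, this gives the third term of (1).

On $(0,1/3]$, the derivative of $H(q_w)$ is $\log((k-1)(1-w)/w)\ge\log k$. Compare $w=1/4$ with $w=1/4+h$, where $h=3\alpha/\log k$. The entropy gap is at least $3\alpha$ and the $\chi^2$ divergence is $16h^2/3$. This gives the second term of (1).

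For support size, start from a point mass and move mass $1/k$ to each of $\lceil3\alpha k\rceil\le4\alpha k$ new symbols. This gives the second term of (2).

For coverage, $S_m(q_w)\to mw+1-w^m$ as $k\to\infty$. The limit has derivative at least $2m/3$ on $[0,1/3]$. Compare $w=1/4$ with $w=1/4+h$, where $h=\min\{1,\delta\}/40$. One of the conditions of Lemma S.1 holds, so

$$
R^*(n,m,\varepsilon)\ge\min\{1,\delta\}/160. \tag{5}
$$

This gives the last two terms of (3).

#### B.6.2 Moment-matching priors

Take $\nu_0,\nu_1$ from Lemma S.3. For $B>0$, set $K=\lceil B/\theta\rceil$ and

$$
\pi_\iota(d\lambda)=\frac B{K\lambda}\,\nu_\iota(d\lambda)\quad\text{on }[\theta,\Lambda],
$$

with the remaining mass at zero. For any $f$ with $f(0)=0$,

$$
\mathbb E\sum_if(U_i)=B\,\nu_\iota(f/\lambda),\qquad\operatorname{Var}\sum_if(U_i)\le B\,\nu_\iota(f^2/\lambda). \tag{6}
$$

For $j\ge1$ we have $Kj(Q_j-P_j)=B\,\nu\bigl(e^{-\lambda}\lambda^{j-1}/(j-1)!\bigr)$. By Lemma S.3,

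$$
\varepsilon K\sum_jj|Q_j-P_j|\le\varepsilon Be^{-L}. \tag{7}
$$

We take $\lambda_0=10n$. A Chernoff bound gives $N_0\ge n$ with probability at least $1-e^{-6n}>0.99$.

#### B.6.3 Entropy

We may assume that $k$ exceeds a large constant and that $\alpha\ge1/k$. Otherwise the first term of (1) is bounded by a constant times the second. Choose

$$
L=\lceil\log(e+k\varepsilon)\rceil+2,\qquad\theta=\frac1{20L},\qquad B=(k-1)\theta,\qquad n=\lfloor c_1B/\alpha\rfloor,
$$

with $c_1=e^{-16}/100$. Then $\kappa=2$ and $K=k-1$. For $\alpha_0\le c_1/2$ we have $B\le n\le k^2$. The bound (7) is at most $\theta<0.1$.

Put $V=\sum_iU_i$ and $A=\sum_iU_i\log(1/U_i)$. Then $H(p^U)=\Psi(V,A)$, where

$$
\Psi(v,z)=\log\Bigl(1+\frac v{\lambda_0}\Bigr)+\frac{v\log\lambda_0+z}{\lambda_0+v}.
$$

Let $\tau_\iota=\Psi(B,\mathbb E_\iota A)$. By (6) and Lemma S.3,

$$
G=\frac{B\,\nu(\log(1/\lambda))}{\lambda_0+B}\ge\frac{e^{-16}B}{22n}>4\alpha.
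$$

On $[\theta,\Lambda]$ we have $|\log\lambda|\le\log(20L)\lesssim\log k$. By (6), $V$ has mean $B$ and standard deviation at most $\sqrt{BL}$. Likewise $A$ has standard deviation $O(\sqrt{BL}\log k)$, and $|\mathbb E_\iota A|\lesssim n\log k$. For all $v\ge0$,

$$
|\partial_z\Psi|\le1/\lambda_0,\qquad|\partial_v\Psi(v,\mathbb E_\iota A)|\lesssim(\log k)/n.
$$

By Chebyshev's inequality, with probability at least $0.98$,

$$
|H(p^U)-\tau_\iota|\lesssim\frac{\sqrt{BL}\log k}n\lesssim G\,\frac{\log^2k}{\sqrt k}.
$$

This is at most $G/4$ for large $k$. Proposition 8 gives $n_H^*>n\gtrsim k/(\alpha L)$.

#### B.6.4 Support size

Choose

$$
L=\lceil2\log(k\varepsilon+1/\alpha)\rceil,\qquad n=\lfloor c_2ka^2/L\rfloor,\qquad B=n,\qquad\theta=60n/k,
$$

with $c_2=1/(1200\cdot32^2)$. Since $k\ge1/\alpha\ge1/\alpha_0$, we have $n\ge1$ for small $\alpha_0$. As $a\le L/2$, we have $\theta\le15c_2L\le\Lambda/4$. Also $\kappa\le1+a/32$ and $K=\lceil k/60\rceil$. The bound (7) is at most

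$$
c_2k\varepsilon Le^{-L}\le c_2Le^{-L/2}<0.1.
$$

By Markov's inequality, $Z\le60n$ with probability at least $0.98$. On that event, $p^U\in\mathcal D_k$.

Let $\tau_\iota=\mathbb E_\iota S(p^U)=1+n\,\nu_\iota(1/\lambda)$. Lemma S.3 gives

$$
G\ge\frac{n\,e^{-8\kappa}}{2\theta}\ge\frac{e^{-8}}{120}\,k\alpha^{1/4}.
$$

The variable $S(p^U)-1$ is binomial with at most $k$ trials. So $|S(p^U)-\tau_\iota|\le10\sqrt k$ with probability at least $0.99$.

Because $1/k\le\alpha\le\alpha_0$, the quantity $G/4$ exceeds both $\alpha k$ and $10\sqrt k$ for small $\alpha_0$. Proposition 8 gives $n_S^*>n$, which is the first term of (2).

#### B.6.5 Coverage

If $m<1/\alpha$, the first term of (3) is at most $m$ and is dominated by $1/\alpha^2$.

Otherwise put $k=\lfloor m/a\rfloor$. For small $\alpha_0$ we have $k\ge m/(2a)\ge\alpha^{-1/2}$. By Lemma S.2, an estimator of $S_m$ with error $\alpha m$ estimates $S$ on $\mathcal D_k$ with error at most $(2a+1)\alpha k\le\sqrt\alpha\,k$. After decreasing $\alpha_0$, we can apply B.6.4 at accuracy $\sqrt\alpha$ to obtain

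$$
n_C^*\gtrsim\frac{ka^2}{\log(k\varepsilon+\alpha^{-1/2})}\gtrsim\frac{ma}{\log(m\varepsilon+1/\alpha)}. \qquad∎
$$

### B.7 Proof of Theorem 2

Part (i) follows from Proposition 6 and (5). We prove (ii), allowing constants to depend on the compact range of $t$. Set

$$
\beta=2\log(80/\delta),\qquad\eta=1/\beta,\qquad\omega=e^{-\beta^2},\qquad K=\lceil n(\beta+1)/\beta^2\rceil,\qquad\lambda_0=0.
$$

By taking $\delta_0$ small, we may assume that $\beta$ is large. Since $n\ge\delta^{-2}=e^\beta/6400$,

$$
n(1+1/\beta)\le K\beta\le n(1+2/\beta). \tag{8}
$$

**Step 1: the priors.** Let

$$
J(\lambda)=\sum_{l\ge0}\frac{(-\beta\lambda)^l}{(l!)^2}.
$$

This is the Bessel function $J_0(2\sqrt{\beta\lambda})$, so $|J|\le1$ on $[0,\infty)$. Termwise integration gives $\int_0^\infty e^{-w\lambda}J(\lambda)\,d\lambda=e^{-\beta/w}/w$ for $w>0$.

Let $\pi_0$ be the exponential law with rate $\eta$. Then $\pi_0(J)=\omega$. Define the probability measure

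$$
d\pi_1=\Bigl(1+\frac{J-\omega}2\Bigr)d\pi_0,
$$

whose density with respect to $\pi_0$ lies in $[0,3/2]$. For $w>-\eta$,

$$
(\pi_1-\pi_0)(e^{-w\lambda})=\frac{\eta}{2(w+\eta)}\bigl(e^{-\beta/(w+\eta)}-\omega\bigr). \tag{9}
$$

Differentiating at $w=0$ shows that the means of $\pi_0$ and $\pi_1$ are $\beta$ and $\beta-\beta^3\omega/2$. Both second moments are at most $3\beta^2$.

**Step 2: transport.** The law $P$ is geometric, with $P_j=\eta(1+\eta)^{-j-1}$ and $\sigma_P^2=\beta+\beta^2$. The Laguerre polynomials satisfy

$$
\sum_j\mathcal L_j(x)y^j=\frac{e^{-xy/(1-y)}}{1-y}\quad(|y|<1),\qquad|\mathcal L_j(x)|\le e^{x/2}\quad(x\ge0)
$$

(Szegő, 1975, (5.1.9) and (7.21.3)).

At $w=1-z$, the left side of (9) is the generating function $\sum_j(Q_j-P_j)z^j$. Put $x=\beta/(1+\eta)\ge\beta-1$ and $y=z/(1+\eta)$. Comparing coefficients gives

$$
\Bigl|\frac{Q_j}{P_j}-1\Bigr|=\tfrac12\bigl|e^{-x}\mathcal L_j(x)-\omega\bigr|\le2e^{-\beta/2}=\frac\delta{40}.
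$$

Thus $\sqrt{\chi^2(Q\|P)}\le\delta/40$. By (8), $K\le n$ and $K\sigma_P\le2n$. The second quantity in (4) is therefore at most

$$
2\min\{\sqrt n,n\varepsilon\}\,\frac\delta{40}\le0.1.
$$

**Step 3: the sample size.** By (8), the total count has mean at least $n+n/(2\beta)$. Its variance is at most $4K\beta^2\le12n\beta$. It falls below $n$ with probability at most $48\beta^3/n<0.01$.

**Step 4: separation.** Let $u=m/(K\beta)$ and $\tau_\iota=K\,\pi_\iota(1-e^{-u\lambda})$. By (8), $t/(1+2/\beta)\le u\le t$. So (9) yields

$$
G\gtrsim\frac K\beta\,e^{-\beta/t}.
$$

By Chebyshev's inequality, with probability at least $0.98$ we have both

$$
\Bigl|\log\frac Z{K\beta}\Bigr|\lesssim K^{-1/2}+\beta^2\omega\qquad\text{and}\qquad\Bigl|\sum_i(1-e^{-uU_i})-\tau_\iota\Bigr|\le10\sqrt K.
$$

For $v\ge0$ and $\xi>0$, we have $|e^{-\xi v}-e^{-v}|\le|\log\xi|$. Apply this with $v=uU_i$ and $\xi=K\beta/Z$, and use Lemma S.2. On the same event,

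$$
|S_m(p^U)-\tau_\iota|\lesssim\sqrt K+K\beta^2\omega.
$$

Both terms are negligible compared with $G$ as $\beta\to\infty$. For the second this is immediate from $\omega=e^{-\beta^2}$. For the first, $K\gtrsim e^\beta/\beta$ and $t>2$ give

$$
\frac G{\sqrt K}\gtrsim\beta^{-3/2}e^{\beta(1/2-1/t)}\to\infty.
$$

Proposition 8 now applies. Since $K/m\ge1/(\beta t)$,

$$
R^*(n,m,\varepsilon)\ge\frac G{4m}\gtrsim\frac{e^{-\beta/t}}{\beta^2}\gtrsim\frac{\delta^{2/t}}{\log^2(1/\delta)}. \qquad∎
$$
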